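\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{microtype}
\usepackage{booktabs,tabularx}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt,topsep=4pt}

\title[On additive bases of finite abelian groups: a short proof]{On additive bases of finite abelian groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11B75; Secondary 11P70, 20K01}
\keywords{Additive basis, regular sequence, finite abelian group, isoperimetric inequality}

\begin{document}

\begin{abstract}
For a finite abelian group $G$, let $c_0(G)$ be the smallest length which forces the nonempty
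subsequence sums of a regular sequence to cover $G$. Gao and Zhang recently confirmed the
conjectured value of $c_0(G)$ for all groups other than some of the form $C_p\oplus C_{pn}$, where
$p\geq 5$ is the least prime dividing $|G|$. We give a short elementary proof of their results,
based on one lower bound for the number of subsequence sums. The proof also covers the remaining
groups, and so determines $c_0(G)$ for every $G$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is an additive finite abelian group with $|G|>1$, and $p$ is the least prime
dividing $|G|$. A sequence $S=g_1\cdot\ldots\cdot g_\ell$ over $G$ is a finite multiset of elements
of $G$, and $|S|=\ell$ is its length. Put
\[
\Sigma(S)=\Bigl\{\sum_{i\in I}g_i:\emptyset\neq I\subseteq\{1,\ldots,\ell\}\Bigr\},\qquad
\Sigma_0(S)=\Sigma(S)\cup\{0\}.
\]
When $\Sigma(S)=G$, one calls $S$ an \emph{additive basis} of $G$. The terms of $S$ belonging to a
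subgroup $H$ form a subsequence $S_H$, and $S$ is \emph{regular} if $|S_H|<|H|$ whenever $H\neq G$.
The invariant $c_0(G)$ is the least $t$ for which all regular sequences with $t$ or more terms are
additive bases. It is an analogue for sequences of the critical number, whose study began with
Erd\H{o}s and Heilbronn~\cite{EH}.

The question of its value goes back to Olson. The expected answer, formulated
in~\cite{GHQQZ,QuHan}, is
\[
m(G)=
\begin{cases}
|G|,&G\text{ cyclic},\\
2p-1,&G\cong C_p^2,\\
pn+2p-3,&G\cong C_p\oplus C_{pn},\ n\geq 2,\\
|G|/p+p-2,&\text{in all other cases}.
\end{cases}
\]

\begin{conjecture}\label{conj}
The equality $c_0(G)=m(G)$ always holds.
\end{conjecture}

Peng~\cite{PengI,PengII} settled the elementary abelian groups in 1987. In particular, for every
prime $p$,
\begin{equation}\label{eq:peng}
c_0(C_p^2)=2p-1,\qquad c_0(C_p^3)=p^2+p-2.
\end{equation}
The main cases published since then are listed in Table~\ref{tab:known}.

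\begin{table}[htbp]
\caption{Earlier progress on Conjecture~\ref{conj}.}\label{tab:known}
\small
\begin{tabularx}{\textwidth}{@{}Xl@{}}
\toprule
Groups & Reference\\
\midrule
Cyclic groups, groups of even order, groups of rank at least five & \cite{GHQQZ}\\
All $p$-groups & \cite{GHQQZ,QuHan}\\
Rank three or four, with finitely many exceptions & \cite{GQZ}\\
$C_{n_1}\oplus C_{n_2}$ with $n_1\mid n_2$, $n_1\geq 2p$ and $n_1n_2\geq 72p^6$ & \cite{GLQW}\\
$C_{n_1}\oplus C_{n_2}$ with $n_1\mid n_2$, $n_1\geq p^2$ and $p\geq 11$ & \cite{QLWZ}\\
$C_3\oplus C_{3q}$ with $q\geq 5$ prime & \cite{QuLi}\\
\bottomrule
\end{tabularx}
\end{table}

The closest work to ours is that of Gao and Zhang~\cite{GaoZhang}. Building on
\cite{PengI,PengII,GHQQZ,QuHan}, they proved the conjecture for every group outside the family
$C_p\oplus C_{pn}$, $n\geq2$, and within this family when $p=3$ or $n$ is prime. Their proof uses
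the theorems of Kneser and Hall, and has separate arguments for five classes of groups. For the
rest of the family, the bound $c_0(C_p\oplus C_{pn})\leq pn+p^2-p-1$ appears in
\cite[Theorem~3.4]{GaoZhang} and in Yang~\cite[Section~4]{Yang}.

We prove the whole conjecture.

\begin{theorem}\label{thm:main}
Every nontrivial finite abelian group $G$ satisfies $c_0(G)=m(G)$.
\end{theorem}

This contains Theorems~1.2--1.5 and~1.7 and Corollaries~1.6 and~1.8 of~\cite{GaoZhang}, together
with the case left open there. The only result on sequences that we quote without proof
is~\eqref{eq:peng}, which is also quoted in~\cite{GaoZhang}. We use it only when $G$ itself is
$C_p^2$ or $C_p^3$.

All other noncyclic groups are handled by a single inequality. For an integer $k\geq2$, call a
sequence $S$ over $G$ \emph{$k$-spread} if
\begin{equation}\label{eq:spread}
|S|-|S_H|\geq\min\{k,[G:H]\}-1\qquad\text{for every proper subgroup }H<G.
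\end{equation}
The condition becomes stronger as $k$ grows. For $k=2$ it says that the terms of $S$ generate $G$.

\begin{theorem}\label{thm:count}
Let $G$ be noncyclic, and let $k$ be an integer such that either
\begin{enumerate}
\item $2\leq k\leq p$, or
\item $k=p+1$, $|G|/\exp(G)>p$, and $G\not\cong C_p^3$.
\end{enumerate}
If $S$ is a regular $k$-spread sequence over $G$ and $\Sigma(S)\neq G$, then
\[
|\Sigma_0(S)|\geq k|S|+1-2(k-1)^2.
\]
\end{theorem}

A regular sequence of length $m(G)$ is $(p+1)$-spread, and Theorem~\ref{thm:main} follows on taking
$k=p$ for $C_p\oplus C_{pn}$ and $k=p+1$ otherwise. To prove Theorem~\ref{thm:count}, we delete terms
greedily until equality occurs in~\eqref{eq:spread}. After the first $2k-3$ steps, every deletion
destroys at least $k$ sums. The sums that survive are then counted coset by coset.

Choosing terms greedily by their effect on the set of sums is the method of Erd\H{o}s and
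Heilbronn~\cite{EH} and Olson~\cite{Olson}. The isoperimetric estimates behind each step come from
Pixton's work on zero-sum free sequences~\cite{Pixton}; see also~\cite{Yuan,WCP}.
Theorem~\ref{thm:count} is a counterpart for regular sequences of the linear bounds that Olson and
White~\cite{OlsonWhite} and Pixton obtained in that setting. What we add is the stopping
rule~\eqref{eq:spread}, and the observation that the losses at the two ends of the process are
small enough to give the exact value of $c_0(G)$.

Section~2 contains the extremal examples and two counting lemmas, and Section~3 the isoperimetric
estimates. Theorems~\ref{thm:count} and~\ref{thm:main} are proved in Sections~4 and~5, respectively.

\section{Preliminaries}

We write $T\mid S$ when $T$ is a subsequence of $S$, and $ST^{-1}$ for the complementary
subsequence. The symbol $g^{[t]}$ stands for $g$ repeated $t$ times. We abbreviate
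\[
f(S)=|\Sigma_0(S)|.
\]
A regular sequence has no zero term, and all its subsequences are regular.

The lower bound for $c_0(G)$ is known \cite[Lemma~2.3]{GQZ}. We include examples for completeness.

\begin{lemma}\label{lem:lower}
We have $c_0(G)\geq m(G)$.
\end{lemma}

\begin{proof}
We need a regular sequence of length $m(G)-1$ which is not an additive basis. If $G=\langle g\rangle$,
take $g^{[|G|-1]}$. If $G\cong C_p^2$ has basis $e,g$, take $e^{[p-1]}g^{[p-1]}$. In both cases $0$ is
not a nonempty sum.

Let $G=\langle e\rangle\oplus\langle g\rangle$, where $e$ has order $p$ and $g$ has order $pn$ with
$n\geq2$. Take $g^{[pn-2]}(g+e)^{[2p-2]}$. This is regular, since $g$ and $g+e$ have order $pn$ and no
proper subgroup contains both. A sum in the coset $(p-1)e+\langle g\rangle$ uses $g+e$ exactly $p-1$
times, so only $pn-1$ elements of this coset are sums.

Otherwise choose a subgroup $H$ of index $p$ and an element $g\notin H$. Take each nonzero element of
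$H$ once, together with $g^{[p-2]}$. This is regular, since a subgroup containing $g$ has at least
$p-1$ elements outside $H$. No sum lies in $(p-1)g+H$.
\end{proof}

The next fact is standard and is usually deduced from Kneser's theorem. It also has a direct proof.

\begin{lemma}\label{lem:regular}
If $A$ is a regular sequence over $G$ and $|A|<|G|$, then $f(A)\geq|A|+1$.
\end{lemma}

\begin{proof}
We use induction on $|A|$, the empty sequence being trivial. If $f(Aa^{-1})<f(A)$ for some term $a$,
the induction hypothesis gives the result. Otherwise every term $a$ satisfies
\[
\Sigma_0(A)+a=\Sigma_0(Aa^{-1})+a\subseteq\Sigma_0(A).
\]
Then $\Sigma_0(A)$ is the subgroup generated by the terms of $A$. By hypothesis this subgroup has
more than $|A|$ elements, whether or not it is proper.
\end{proof}

We combine it with the usual count over cosets; compare \cite[Lemmas~2.6 and~2.7]{GaoZhang}.

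\begin{lemma}\label{lem:cosets}
Let $U$ be a $k$-spread sequence over $G$, where $2\leq k\leq p+1$. Let $H$ be a proper subgroup and
put $d=\min\{k,[G:H]\}$. Then $\Sigma_0(UU_H^{-1})$ meets at least $d$ cosets of $H$, and
\[
f(U)\geq d\,f(U_H).
\]
\end{lemma}

\begin{proof}
The image of $UU_H^{-1}$ in $G/H$ has at least $d-1$ terms. They are nonzero and generate $G/H$.
Choose $d-1$ of them. If $d=p+1$, choose them not all in one subgroup of order $p$, which is possible
because $|G/H|>p\geq2$. Every nontrivial subgroup of $G/H$ has order at least $p$, so the chosen terms
form a regular sequence over $G/H$. Lemma~\ref{lem:regular} gives the first assertion. The second
follows from $\Sigma_0(U)=\Sigma_0(UU_H^{-1})+\Sigma_0(U_H)$.
\end{proof}

\section{An isoperimetric argument}

For $B\subseteq G$ and $g\in G$, put
\[
\lambda_B(g)=|(B+g)\setminus B|=|B|-|B\cap(B+g)|.
\]
Note that $\lambda_{G\setminus B}=\lambda_B$. The two lemmas of this section are essentially known.
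They go back to Pixton~\cite{Pixton}; see also~\cite{Yuan} and \cite[Lemmas~2.4 and~2.5]{WCP}. We
give proofs because we need a version of the second which keeps track of the number of cosets met
by $B$.

\begin{lemma}\label{lem:edge}
Let $X\subseteq G\setminus\{0\}$ generate $G$. If $\emptyset\neq B\subsetneq G$, then
\[
\sum_{g\in X}\lambda_B(g)\geq|X|.
\]
\end{lemma}

\begin{proof}
The stabilizer $J=\{g\in G:B+g=B\}$ is a proper subgroup. Hence $t=|X\cap J|$ satisfies $t<|X|$, and
$t<|J|$ because $0\notin X$. For $g\in X\setminus J$, the set $(B+g)\setminus B$ is a nonempty union
of cosets of $J$. The sum is therefore at least $(|X|-t)(t+1)\geq|X|$.
\end{proof}

\begin{lemma}\label{lem:iso}
Let $X\subseteq G\setminus\{0\}$ generate $G$, and let $j\geq2$. Let $H$ be a subgroup generated by a
subset $Y$ of $X$, with $|H|\geq j$. Suppose that $B\subseteq G$ meets at least $j$ cosets of $H$ and
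that $|G\setminus B|>(j-1)^2$. Then $\lambda_B(g)\geq j$ for some $g\in X$.
\end{lemma}

\begin{proof}
Assume that $\lambda_B(g)\leq j-1$ for all $g\in X$. Call a coset of $H$ \emph{mixed} if it meets both
$B$ and $G\setminus B$. By Lemma~\ref{lem:edge}, applied in $H$ after a translation, each mixed coset
contributes at least $|Y|$ to $\sum_{g\in Y}\lambda_B(g)$. So there are at most $j-1$ mixed cosets.
As $[G:H]\geq j$, one of the sets $B$ and $G\setminus B$ misses some coset. Call this set $D$.

Let $M$ be the maximum of $|D\cap R|$ over $R\in G/H$. The sets
\[
L_i=\{R\in G/H:|D\cap R|\geq i\}\qquad(1\leq i\leq M)
\]
are nonempty proper subsets of $G/H$. For $g\in X$, counting $(D+g)\setminus D$ in each coset gives
\[
j-1\geq\lambda_D(g)\geq\sum_{R\in G/H}\max\bigl\{0,\,|D\cap(R-g)|-|D\cap R|\bigr\}
=\sum_{i=1}^M\lambda_{L_i}(g+H).
\]
Average this over the distinct nonzero classes $g+H$ with $g\in X$. These classes generate $G/H$, so
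by Lemma~\ref{lem:edge} each $\lambda_{L_i}$ has average at least one. Thus $M\leq j-1<|H|$.

It follows that every coset meeting $D$ is mixed. Hence $D$ meets at most $j-1$ cosets, and
$|D|\leq(j-1)^2$. The first conclusion excludes $D=B$, and the second excludes $D=G\setminus B$.
\end{proof}

\section{Proof of Theorem~\ref{thm:count}}

Let $G$, $k$ and $S$ satisfy the hypotheses of Theorem~\ref{thm:count}, and fix
$x\in G\setminus\Sigma(S)$. For $U\mid S$, put
\[
B(U)=\Sigma_0(U)\setminus\{x\},\qquad \mu(U)=|G\setminus B(U)|.
\]
Then $\Sigma(U)\subseteq B(U)$ and $\mu(U)\geq1$. The number $f(U)+\mu(U)$ is $|G|+1$ if $x=0$ and
$|G|$ if $x\neq0$. In either case,
\begin{equation}\label{eq:balance}
f(S)-f(U)=\mu(U)-\mu(S).
\end{equation}

\begin{lemma}\label{lem:step}
Let $U\mid S$ be $k$-spread, and let $1\leq j\leq k$. If $\mu(U)>(j-1)^2$, then
$\mu(Ug^{-1})\geq\mu(U)+j$ for some term $g$ of $U$.
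\end{lemma}

\begin{proof}
Let $X$ be the set of terms of $U$. It generates $G$ and does not contain $0$. For $g\in X$, the set
$B(Ug^{-1})+g$ lies both in $B(U)+g$ and in $\Sigma(U)\subseteq B(U)$. Therefore
\[
\mu(Ug^{-1})\geq\mu(U)+\lambda_{B(U)}(g).
\]
For $j=1$ the result now follows from Lemma~\ref{lem:edge}.

For $j\geq2$, we choose a subgroup $H$, generated by elements of $X$, whose order and index are both
at least $k$. In case~(i), any element of $X$ generates such a subgroup. In case~(ii), so does any
element of $X$ of order greater than $p$. If there is none, then $G\cong C_p^r$ with $r\geq4$, and we
use two independent elements of $X$.

By Lemma~\ref{lem:cosets}, $\Sigma_0(U)$ meets at least $k$ cosets of $H$. Since $H$ contains a term
of $U$, the same is true of $\Sigma(U)$, and hence of $B(U)$. Lemma~\ref{lem:iso} gives $g\in X$ with
$\lambda_{B(U)}(g)\geq j$.
\end{proof}

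Call a $k$-spread sequence \emph{tight} if equality holds in~\eqref{eq:spread} for some proper
subgroup.

\begin{lemma}\label{lem:delete}
There is a tight $k$-spread subsequence $U\mid S$ such that
\[
f(S)-f(U)\geq k(|S|-|U|)-(k-1)^2.
\]
\end{lemma}

\begin{proof}
Start with $S$. As long as the current sequence is not tight, delete a term so as to increase $\mu$
as much as possible. A $k$-spread sequence which is not tight remains $k$-spread when any one term is
deleted. Since the empty sequence is not $k$-spread, the process stops at a tight sequence $U$.

By Lemma~\ref{lem:step}, the first deletion increases $\mu$ by at least one, after which $\mu\geq2$.
Once $\mu\geq j(j-1)$, where $2\leq j\leq k$, every further deletion increases $\mu$ by at least $j$,
and two of them bring $\mu$ to at least $(j+1)j$. Thus, for as long as the process lasts, the
successive increments are at least
\[
1,\ 2,\ 2,\ 3,\ 3,\ \ldots,\ k-1,\ k-1,\ k,\ k,\ k,\ \ldots.
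\]
The total amount by which these numbers fall short of $k$ is
\[
(k-1)+2\sum_{j=2}^{k-1}(k-j)=(k-1)^2.
\]
Now apply~\eqref{eq:balance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $U$ be given by Lemma~\ref{lem:delete}. It is enough to show that
\begin{equation}\label{eq:tight}
f(U)\geq k|U|+1-(k-1)^2=k(|U|-k+2).
\end{equation}
Let $H$ be a proper subgroup for which $U$ gives equality in~\eqref{eq:spread}, and put $A=U_H$.

If $[G:H]\geq k$, then $|A|=|U|-k+1$. As $A$ is regular and $|A|<|H|$, Lemmas~\ref{lem:cosets}
and~\ref{lem:regular} give
\[
f(U)\geq kf(A)\geq k(|A|+1),
\]
which is~\eqref{eq:tight}. Every proper subgroup has index at least $p$, so this proves case~(i) of
the theorem for all noncyclic groups.

We are left with case~(ii) and $[G:H]=p$. Here $|A|=|U|-p+1=|U|-k+2$. We check that case~(i) applies
to the regular sequence $A$ over $H$, with $2$ in place of $k$. The group $H$ is noncyclic, because
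$|H|>\exp(G)$. A proper subgroup of $H$ has index at least $k$ in $G$, so it omits at least $p$ terms
of $U$, and hence at least one term of $A$. Thus $A$ is $2$-spread over $H$, and in particular
$|A|\geq2$. Finally $\Sigma(A)\neq H$, since otherwise Lemma~\ref{lem:cosets} would give
$\Sigma(S)\supseteq\Sigma(A)+\Sigma_0(UA^{-1})=G$.

Case~(i) therefore yields $f(A)\geq2|A|-1$. By Lemma~\ref{lem:cosets} and $|A|\geq2$,
\[
f(U)\geq p(2|A|-1)\geq(p+1)|A|=k(|U|-k+2).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:peng}, we may assume that $G$ is neither $C_p^2$ nor $C_p^3$. By Lemma~\ref{lem:lower},
we need only show that a regular sequence $S$ of length $m(G)$ is an additive basis. If $G$ is cyclic
and $g$ is a term of $S$, then Lemma~\ref{lem:regular} gives
$\Sigma(S)\supseteq g+\Sigma_0(Sg^{-1})=G$.

Let $G$ be noncyclic, so that $|G|/\exp(G)\geq p$, and assume that $\Sigma(S)\neq G$. Since
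$|S|\geq|G|/p+p-2$, every proper subgroup $H$ satisfies
\[
|S|-|S_H|\geq p-1+\bigl(|G|/p-|H|\bigr).
\]
The right side is $p-1$ if $H$ has index $p$, and is at least $p$ otherwise. Hence $S$ is
$(p+1)$-spread, and therefore also $p$-spread.

If $|G|/\exp(G)=p$, then $G\cong C_p\oplus C_{pn}$ with $n\geq2$. Theorem~\ref{thm:count} with $k=p$
gives
\[
|G|\geq f(S)\geq p(pn+2p-3)+1-2(p-1)^2=|G|+p-1,
\]
which is false.

If $|G|/\exp(G)>p$, then Theorem~\ref{thm:count} with $k=p+1$ gives
\[
|G|\geq f(S)\geq(p+1)\Bigl(\frac{|G|}{p}+p-2\Bigr)+1-2p^2=|G|+\frac{|G|}{p}-(p^2+p+1).
\]
Thus $|G|/p\leq p^2+p+1<p^3$, and $|G|$ is a product of at most three primes. As $G$ is noncyclic and
is neither $C_p^2$ nor $C_p^3$, we have $G\cong C_q\oplus C_{qr}$ for some primes $q$ and $r$. Here
$q=|G|/\exp(G)>p$, so $r=p$. But then $|G|/p=q^2\geq(p+1)^2>p^2+p+1$, a contradiction.
\end{proof}

\end{document}
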